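\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cost}{\mathrm{cost}}

\title{Near-Optimal Lower Bounds for List-Disjunct Matrices\\ and For-All Sparse Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(k,\ell)$-list-disjunct matrix is a non-adaptive group testing design that narrows any $k$ defectives among $n$ items down to a list with at most $\ell$ false positives. For $1\le\ell\le k$, random designs do this with $O(k^2\log(n/k)/\ell)$ tests. The known lower bounds are smaller by a factor $\log(k/\ell)$. This is the logarithm that has separated the bounds for disjunct matrices since 1982.

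We prove that random designs are optimal up to a factor $(\log\log(k/\ell))^{2+o(1)}$, provided that $n\ge k^3/\ell^2$ and that $\ell$ exceeds a threshold slightly larger than polylogarithmic in $k/\ell$. Some threshold is necessary, because Reed--Solomon designs violate the bound for very short lists. The case of disjunct matrices, $\ell=0$, remains open.

We also prove that for-all $\ell_1/\ell_1$ sparse recovery with approximation factor $1+\epsilon$ needs $\Omega(\epsilon^{-2}k\log(n/k)/\log(1/\epsilon))$ linear measurements, even for nonnegative signals. The coefficient of $k\log(n/k)$ was known to lie between $\epsilon^{-1}$ and $\epsilon^{-2}$, so the correct exponent is $2$. The same argument determines the exponent of $\epsilon$ for one-probe membership data structures.
\end{abstract}

\section{Introduction}

Group testing, proposed by Dorfman~\cite{Dor43}, asks for a set of at most $k$ defectives among $n$ items. A test is a pool of items, and it is positive when the pool contains a defective. A non-adaptive design with $m$ tests is an $m\times n$ binary matrix. In the combinatorial, or \emph{for-all}, setting, one matrix must work for every defective set.

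A design is judged by its number of tests and by its decoding time. Cheraghchi and Nakos~\cite{CN20} showed that for noiseless tests these two goals do not conflict: $O(k\log(n/k))$ additional tests reduce the population to $2k$ candidates in nearly linear time. That leaves the older question of how many tests are necessary, which is the subject of this paper.

\paragraph{Disjunct Matrices.}
Exact identification is governed by $k$-disjunct matrices, in which no column is covered by $k$ others. Random matrices achieve $O(k^2\log n)$ rows, and the Reed--Solomon construction of Kautz and Singleton~\cite{KS64} achieves $O(k^2(\log_k n)^2)$. For $n\ge k^2$ the best lower bound is $\Omega(k^2\log n/\log k)$~\cite{DR82,Rus94,Fur96}. The number of rows at which disjunct matrices begin to beat individual testing has seen recent progress~\cite{HL26,HZ26}, but the factor $\log k$ remains.

\paragraph{List-Disjunct Matrices.}
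If the decoder may return $\ell$ false positives, the relevant object is a $(k,\ell)$-list-disjunct matrix. These matrices were studied as list-decoding superimposed codes in~\cite{DR83}, and later in~\cite{Che13,INR10,NPR11}. They characterize approximate recovery, and they are used in two-stage testing~\cite{DGV05}, sublinear-time decoding~\cite{INR10,CN20} and one-bit compressed sensing~\cite{MP21}. For $1\le \ell\le k$ a random matrix needs $O(k^2\log(n/k)/\ell)$ rows.

\paragraph{Work on lower bounds.}
When $\ell=\Theta(k)$, counting the possible outcomes shows that the random construction is optimal. For shorter lists, the lower bounds known to us are of order
\begin{equation}\label{eq:old}
\frac{k^2\log(n/k)}{\ell\,\log(k/\ell)}
\end{equation}
or smaller. See~\cite{DGV05,NPR11,DVPS14}, and~\cite{CK05} for the closely related selectors. The denominator in~\eqref{eq:old} is not merely a defect of the proofs. When $n=k^{O(1)}$ and $\ell=O(1)$, Reed--Solomon designs do save a factor $\log k$ over random ones. It was not known whether a similar saving is possible for longer lists.

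\paragraph{Compressed Sensing and Membership.}
In for-all $\ell_1/\ell_1$ sparse recovery we are given $\Phi x$, for a fixed $\Phi\in\R^{m\times n}$. We must output $\hat x$ whose $\ell_1$ error is at most $1+\epsilon$ times that of the best $k$-sparse approximation of $x$. It is known that $O(\epsilon^{-2}k\log(n/k))$ rows suffice~\cite{IR08}, and sublinear-time algorithms take this as their target~\cite{GLPS17,LN18}. The lower bound of Nelson, Nguyen and Woodruff~\cite{NNW12} is $\Omega(k/\epsilon^2+(k/\epsilon)\log(\epsilon n/k))$. Thus the coefficient of $k\log n$ was known only up to a factor $1/\epsilon$. A similar gap appears in the work of Buhrman, Miltersen, Radhakrishnan and Venkatesh~\cite{BMRV02} on answering membership queries by reading one bit.

\paragraph{Our Contributions.}
We show that in each of these problems the random construction is close to optimal. The ranges of the parameters are given in Section~\ref{sec:results}.
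\begin{itemize}
\item Combinatorial Group Testing
\begin{enumerate}[series=contrib]
\item A lower bound for list-disjunct matrices in which the factor $\log(k/\ell)$ of~\eqref{eq:old} is replaced by $(\log\log(k/\ell))^{2+o(1)}$.
\item A lower bound of $\epsilon^{-1}k\log(n/k)/(\log\log(1/\epsilon))^{2+o(1)}$ on the number of tests for any decoder that misclassifies at most $\epsilon k$ items.
\end{enumerate}
\item Compressed Sensing and Membership
\begin{enumerate}[resume=contrib]
\item A lower bound of $\Omega(\epsilon^{-2}k\log(n/k)/\log(1/\epsilon))$ rows for $\ell_1/\ell_1$ recovery, valid also in the strict turnstile model.
\item The same lower bound on the number of bits in a one-probe membership scheme with error probability $\epsilon$.
\end{enumerate}
\end{itemize}
We do not improve the lower bound for disjunct matrices, and each result leaves the small factor stated above.

\section{Preliminaries}

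\subsection{Notation}
For a binary matrix $M$ and a column index $v$, let $M^v$ be the set of rows in which column $v$ has a one. For a set $S$ of columns, let $M^S=\bigcup_{v\in S}M^v$. For $x\in\R^n$, the vector $x_T$ is the restriction of $x$ to $T$, and $x_{-k}$ is $x$ with its $k$ largest entries in magnitude set to zero. All implied constants are absolute. We write
\[
\Gamma(K)=\ln\ln K\cdot\ln\ln\ln K\quad\text{for }K\ge10^7,\qquad \Gamma(K)=1\quad\text{for }K<10^7 .
\]

\subsection{Entropy}
All random variables take finitely many values. Entropy $H$ and mutual information $I$ are measured in nats. If $Z_1,\dots,Z_r$ are conditionally independent given $B$, then $I(B;Z_1,\dots,Z_r)\le\sum_iI(B;Z_i)$. If $B$ and $B'$ are conditionally independent given $P$, the chain rule gives
\begin{equation}\label{eq:identity}
I(B;B')=H(P)-H(P\mid B)-H(P\mid B')+H(P\mid B,B').
\end{equation}

\begin{lemma}\label{lem:ent}
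Let $X\subseteq Q$ be random sets, where $Q$ is a function of a random variable $Z$. For every $u\ge0$,
\[
H(X\mid Z)\le u\,\E|X|+e^{-u}\,\E|Q| .
\]
In particular, if $\E|X|\le x\le q$ and $\E|Q|\le q$, then $H(X\mid Z)\le x\ln(eq/x)$.
\end{lemma}

\begin{proof}
A bit with mean $p$ has entropy at most $up+\ln(1+e^{-u})\le up+e^{-u}$. Condition on $Z$, sum over the elements of $Q$, and average. For the last claim take $u=\ln(q/x)$.
\end{proof}

\subsection{Disjunct and List-Disjunct Matrices}

\begin{definition}
A binary matrix $M$ is \emph{$(k,\ell)$-list-disjunct} if $M^T\not\subseteq M^S$ for all disjoint sets of columns $S,T$ with $|S|=k$ and $|T|=\ell+1$. It is \emph{$k$-disjunct} if it is $(k,0)$-list-disjunct.
\end{definition}

If there are at least $k+\ell+1$ columns, the condition extends to all $|S|\le k$ and $|T|\ge\ell+1$. We recall the standard upper bound for comparison.

\begin{lemma}[Random Construction]\label{lem:upper}
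For $1\le\ell\le k/2$ and $n\ge4k$, there is a $(k,\ell)$-list-disjunct matrix with $n$ columns, $O(k^2\log(n/k)/\ell)$ rows and $O(k\log(n/k)/\ell)$ ones per column.
\end{lemma}

\begin{proof}
Take $D$ blocks of $2k$ rows, and give every column a one in an independent random row of each block. A fixed pair $(S,T)$ violates the definition with probability at most $2^{-(\ell+1)D}$. There are at most $\binom nk^2$ pairs.
\end{proof}

\section{Results}\label{sec:results}

\subsection{List-Disjunct Matrices}

\begin{theorem}[List-Disjunct Matrices]\label{thm:main}
Let $K=k/\ell\ge2$. Suppose that $n\ge k^3/\ell^2$ and $\ell\ge e^{50\Gamma(K)}$. Every $(k,\ell)$-list-disjunct matrix $M\in\{0,1\}^{m\times n}$ satisfies
\[
m=\Omega\!\left(\frac{k^2\log(n/k)}{\ell\cdot\Gamma(K)^2}\right).
\]
\end{theorem}

For large $K$ the condition on $\ell$ reads $\ell\ge(\ln K)^{50\ln\ln\ln K}$. There is no upper bound on $n$. For example, when $n=k^3$ and $\ell=\sqrt k$, the number of rows was known to lie between $k^{3/2}$ and $k^{3/2}\log k$. By the theorem it is $k^{3/2}(\log k)^{1-o(1)}$.

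When $k$ and $\ell$ are fixed in the stated range and $n\to\infty$, the theorem bounds the rate $(\log n)/m$ of list-decoding superimposed codes by $O(\ell\,\Gamma(K)^2/k^2)$. Random codes have rate $\Omega(\ell/k^2)$.

A condition on $\ell$ is unavoidable. For $n=k^3$ the matrices of~\cite{KS64} have $O(k^2)$ rows, so the conclusion is false when $\ell=o(\log k/\Gamma(k)^2)$.

\begin{remark}
Theorem~3.2 of~\cite{CN20} gives a $(k,k)$-list-disjunct matrix with $O(k\log(n/k))$ rows and decoding time $O(k\log^2(n/k))$. Stack it on the matrix of Lemma~\ref{lem:upper}, and check each of its $2k$ candidates against the second matrix. This gives decoding time $O(m+k\log^2(n/k))$ for every $\ell$. By Theorem~\ref{thm:main}, the number of tests of this scheme is optimal up to $O(\Gamma(K)^2)$.
\end{remark}

\subsection{Approximate Recovery}

\begin{corollary}\label{cor:approx}
Let $0<\epsilon\le1/10$, $n\ge k/\epsilon^2$ and $\epsilon k\ge e^{50\Gamma(1/\epsilon)}$. Suppose that a non-adaptive design has a decoder that misclassifies at most $\epsilon k$ items for every set of at most $k$ defectives. Then the number of tests is
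\[
\Omega\!\left(\frac{k\log(n/k)}{\epsilon\,\Gamma(1/\epsilon)^2}\right).
\]
\end{corollary}

Lemma~\ref{lem:upper} achieves this guarantee with $O(\epsilon^{-1}k\log(n/k))$ tests.

\subsection{$\ell_1/\ell_1$ Compressed Sensing and One-Probe Membership}

\begin{theorem}[For-All $\ell_1/\ell_1$ Recovery]\label{thm:l1}
Let $0<\epsilon\le1/4$ and $n\ge2k/\epsilon^2$. Suppose that $\Phi\in\R^{m\times n}$ has a decoder which, given $\Phi x$, returns $\hat x$ with $\|\hat x-x\|_1\le(1+\epsilon)\|x_{-k}\|_1$ for every nonnegative $x\in\R^n$. Then
\[
m=\Omega\!\left(\frac{k\log(n/k)}{\epsilon^2\log(1/\epsilon)}\right).
\]
\end{theorem}

This is within a factor $O(\log(1/\epsilon))$ of the upper bound of~\cite{IR08}. It improves on~\cite{NNW12} by a factor of order $\min\{1/\epsilon,\log(n/k)\}/\log(1/\epsilon)$.

A \emph{one-probe membership scheme} stores each $k$-subset of an $n$-element universe as a string of $m$ bits. A randomized query algorithm reads one bit and decides whether a given element belongs to the set.

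\begin{theorem}[One-Probe Membership]\label{thm:probe}
Let $0<\epsilon\le1/5$ and $n\ge2k/\epsilon^2$. A one-probe membership scheme with error probability at most $\epsilon$ on every set and query has $m=\Omega(\epsilon^{-2}k\log(n/k)/\log(1/\epsilon))$.
\end{theorem}

The bounds in~\cite{BMRV02} are $O(\epsilon^{-2}k\log n)$ and, for $n\ge(k/\epsilon)^3$, $\Omega(\epsilon^{-1}k\log n/\log(1/\epsilon))$.

\section{Overview of Techniques and Comparison with Previous Work}

Given a matrix with too few rows, we must find $\ell+1$ columns that are covered by $k$ others. As in~\cite{Rus94,Fur96}, we may assume that every column has weight $O(m/k)$. The target columns then occupy $O(\ell m/k)$ rows. If each covering column takes care of $\theta$ of these rows, we obtain $m=\Omega(k^2\theta/\ell)$.

Put $b=\ln(n/\ell)$. The classical argument~\cite{DR82,EFF85} prescribes the rows that a covering column should contain and finds the column by the pigeonhole principle. A column has about $b$ nats of freedom, and each prescribed row uses about $\ln K$ of them. This gives $\theta\approx b/\ln K$, which is~\eqref{eq:old}. Most of the freedom is spent on \emph{which} rows are covered, although we only care how many.

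\paragraph{Forgetting the prescribed rows.}
We work with \emph{partial covers}, which consist of target columns, covering columns, and a residue of rows still uncovered. Draw a hidden partial cover $B_0$ from a suitable distribution. Take $r$ independent sparse samples $P_1,\dots,P_r$ of its residue, and for each $i$ draw a new partial cover $B_i$ consistent with $P_i$. Then discard the samples.

The hidden cover meets the residues of the $B_i$ in all the sampled rows. However, the $B_i$ reveal only $O(\Gamma(K))$ nats about $B_0$ per sampled row. Hence the columns of $B_0$ remain unpredictable, so they are mostly not among the new targets, and they can serve as covering columns. Conditionally independent neighbors of a hidden vertex are familiar from dependent random choice~\cite{FS11} and from entropy proofs of cases of Sidorenko's conjecture~\cite{Sze14}.

\paragraph{Spreading the covered rows.}
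Once the rows are not prescribed, all good covering columns might cover the same few rows. To exclude this, we let the distribution of $B_0$ minimize an entropy functional, and compare it with its own conditional distributions. This use of a minimizer follows~\cite{GGMT25}. One of its consequences, Lemma~\ref{lem:extremal}(b), is an entropy version of the passage to a spread family in~\cite{ALWZ21}.

\paragraph{Iteration.}
Merging $B_1,\dots,B_r$ and covering greedily gives a larger partial cover with a much smaller relative residue. After $O(\log\log\log K)$ rounds the residue has shrunk by a factor $\ln K$, and the classical argument can afford to finish. Each round multiplies the number of targets by $r=\mathrm{polylog}\,K$, which explains the condition on $\ell$.

\paragraph{Linear measurements.}
Theorems~\ref{thm:l1} and~\ref{thm:probe} have a separate and much shorter proof. It adapts Alon's lower bound on the rank of perturbed identity matrices~\cite{Alo09}, which was applied to point queries in~\cite{NNW12}. Alon raises each entry to a power. We multiply powers of $k$ different coordinates, which gains a factor $k$.

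\section{Construction of the Partial Covers}\label{sec:construction}

In this section and the next, $K=k/\ell$ exceeds a sufficiently large absolute constant, and
\[
b=\ln(n/\ell)\ge3\ln K,\qquad \Gamma=\Gamma(K),\qquad r=\lceil\ln^4K\rceil,\qquad \alpha=1000\,b/K .
\]
We fix a binary matrix $M$ with at most $n$ columns, at most $\bar m:=K^2\ell b$ rows, and at most $Kb$ ones per column.

\begin{definition}[Partial Covers]
A \emph{partial cover of order $g$} is a pair $B=(T,S)$ of disjoint sets of columns with $|T|\le g$. Its \emph{residue} is $R=M^T\setminus M^S$. For a random partial cover $B$ and $\beta>0$, define
\[
\cost_\beta(B)=-H(T)+\frac b2\,\E|T|+\alpha\,\E|S|+\beta\,\E|R| .
\]
\end{definition}

Lemma~\ref{lem:ent} with $u=\ln(n/g)$ shows that any random set $X$ of columns satisfies
\begin{equation}\label{eq:HT}
H(X)\le\ln(n/g)\,\E|X|+g\qquad(1\le g\le n).
\end{equation}
In our range $\ln(n/g)$ is close to $b$. A cost near $-gb/2$ therefore means that $T$ has nearly full size and entropy, and that $S$ and $R$ are small. Our main tool raises the price $\beta$ of the residue while hardly changing the cost per target. Put
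\[
\beta(\eta)=\frac{1000\,\Gamma^2}{\eta^4K}.
\]

\begin{theorem}[Amplification]\label{thm:amp}
There is an absolute constant $C$ with the following property. Let $(\ln K)^{-1/4}\le\eta\le1$, let $g$ be an integer with $\ell e^{-50\Gamma}\le g\le21\ell$, and let $c\ge0$. Suppose that some random partial cover of order $g$ has $\cost_{2\beta(\eta)}\le-c\,gb$. Then some random partial cover of order $rg$ has
\[
\cost_{2\beta(\eta^{9/8})}\le-(c-C\sqrt\eta)\,rgb .
\]
\end{theorem}

Fix $\eta,g,c$ as in the theorem, and set
\[
\beta=\beta(\eta),\qquad \theta=\frac\alpha\beta=\frac{\eta^4b}{\Gamma^2},\qquad W=\frac{gb}\beta,\qquad \delta=\frac{1000}{\eta^2rK},\qquad t=\delta W .
\]
Here $W$ will bound the expected size of the residue, $\delta$ is the sampling rate, and $t$ bounds the expected size of a sample. Direct substitution gives
\begin{equation}\label{eq:par1}
rt=\frac{\eta^2gb}{\Gamma^2},\qquad g\theta=\eta^2rt,\qquad
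\frac{\bar m\,g\theta}{W^2}=\frac{10^6\,\ell\,\Gamma^2}{g\,\eta^4}\in\big[10,\,e^{O(\Gamma)}\big].
\end{equation}
Since $K$ is large and $\Gamma=o(\ln K)$, we also have
\begin{equation}\label{eq:par2}
ge^{-b/100}\le t\le g\theta,\qquad 1\le\frac{\bar m}t\le\frac{K^3}e,\qquad r\delta\le\eta,\qquad \delta K\le\frac{1000}{(\ln K)^{7/2}} .
\end{equation}

\subsection{An Extremal Distribution}

Let $p_1=\eta W/\bar m$, $p_2=g\theta/(\eta W)$ and $G=\ln(p_2/p_1)$. By~\eqref{eq:par1}, $1\le G=O(\Gamma)$. Define
\[
\psi(p)=\int_0^p\min\Big\{1,\max\Big\{0,\frac{\ln(p_2/s)}G\Big\}\Big\}\,ds,
\qquad
\Psi(B)=\beta\sum_a\psi\big(\Prob[a\in R]\big),
\]
where $a$ ranges over the rows. The function $\psi$ is nondecreasing and concave, and $0\le\Psi(B)\le\beta\,\E|R|$.

From now on, $B=(T,S)$ is a random partial cover of order $g$ that minimizes $\cost_\beta+\Psi$. It exists because this functional is continuous on a finite-dimensional simplex. Comparing $B$ with the cover in the hypothesis of Theorem~\ref{thm:amp} gives
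\begin{equation}\label{eq:cost}
\cost_\beta(B)\le-c\,gb\le0 .
\end{equation}
By~\eqref{eq:HT}, $H(T)-\frac b2\E|T|\le g(b/2+50\Gamma+1)\le gb$. Hence
\begin{equation}\label{eq:sizes}
\E|R|\le W,\qquad \E|S|\le gb/\alpha\le gK .
\end{equation}

\begin{lemma}\label{lem:extremal}
Let $Z$ be any random variable jointly distributed with $B$.
\begin{enumerate}[label=(\alph*)]
\item With probability one, $|M^v\cap R|\le\theta$ for every column $v\notin T$.
\item Let $Q$ be a set of columns determined by $Z$, and let $X=T\cap Q$. For $0\le u\le0.49b$,
\[
(0.49b-u)\,\E|X|+\beta\,\E|R\cap M^X|\le I(B;Z)+e^{-u}\,\E|Q| .
\]
\item We have
\[
\sum_a\E\,\big|\Prob[a\in R\mid Z]-\Prob[a\in R]\big|\le\left(8\eta+4\sqrt{\frac{G\,I(B;Z)}{gb}}\right)W .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Whenever a column violates the claim, add one such column to $S$. This leaves $T$ unchanged and does not increase $\Psi$. If it happens with positive probability, it strictly decreases $\cost_\beta$, because $\alpha=\beta\theta$. This contradicts minimality.

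(b) Consider $B'=(T\setminus X,S\cup X)$, whose residue is $R\setminus M^X$. Conditioned on any value of $Z$, this is a random partial cover of order $g$. So its value of $\cost_\beta+\Psi$ is at least that of $B$. We average this inequality over $Z$. By monotonicity and concavity of $\psi$, the average of the $\Psi$ terms is at most $\Psi(B)$. Also
\[
H(T\setminus X\mid Z)\ge H(T)-I(B;Z)-H(X\mid Z).
\]
Therefore
\[
0\le I(B;Z)+H(X\mid Z)-(b/2-\alpha)\,\E|X|-\beta\,\E|R\cap M^X| .
\]
Now apply Lemma~\ref{lem:ent} and $\alpha\le b/100$.

(c) Write $\mu_a=\Prob[a\in R]$ and $\pi_a=\Prob[a\in R\mid Z]$. We first dispose of the rows with $\mu_a\notin[2p_1,p_2]$. Let $B'=(T',S')$ be an independent copy of $B$, with residue $R'$. Part (b), with $B'$ in place of $Z$, $Q=T'$ and $u=\ln K$, gives
\[
\E|R\cap M^{T\cap T'}|\le g/(K\beta)\le g\theta .
\]
By (a), the columns in $T\setminus T'$ together cover at most $g\theta$ rows of $R'$. Thus $\sum_a\mu_a^2=\E|R\cap R'|\le2g\theta$, and
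\[
\sum_{a:\,\mu_a\notin[2p_1,p_2]}\mu_a\le2p_1\bar m+2g\theta/p_2=4\eta W .
\]

Next compare $B$ with its conditional distributions given $Z$. The linear terms of the cost are unchanged on average, so minimality gives
\begin{equation}\label{eq:jensen}
\beta\sum_a\E\big[\psi(\mu_a)+\psi'(\mu_a)(\pi_a-\mu_a)-\psi(\pi_a)\big]\le H(T)-H(T\mid Z)\le I(B;Z).
\end{equation}
Here we used $\E\pi_a=\mu_a$. Every bracket is nonnegative by concavity. If $2p_1\le p\le p_2$ and $0<s\le p$, then
\[
\psi'(s)-\psi'(p)\ge\frac{\min\{\ln(p/s),\ln2\}}G\ge\frac{p-s}{2Gp}.
\]
Integrating, we see that for $\mu_a\in[2p_1,p_2]$ the bracket is at least $(\mu_a-\pi_a)_+^2/(4G\mu_a)$. By Cauchy--Schwarz, \eqref{eq:sizes} and~\eqref{eq:jensen},
\[
\sum_a\E(\mu_a-\pi_a)_+\le4\eta W+\sqrt{W\cdot4G\,I(B;Z)/\beta}.
\]
The claim follows from $\E|\pi_a-\mu_a|=2\E(\mu_a-\pi_a)_+$ and $1/\beta=W/(gb)$.
\end{proof}

\subsection{The Merging Procedure}

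Let $P$ be obtained from the residue of $B$ by keeping each row independently with probability $\delta$. We construct $B^*=(T^*,S^*)$ as follows.
\begin{enumerate}
\item Draw $B_0=(T_0,S_0)$ from the distribution of $B$. Call its residue $R_0$.
\item Independently for $i=1,\dots,r$, form $P_i$ by keeping each row of $R_0$ with probability $\delta$. Then draw $B_i=(T_i,S_i)$ from the distribution of $B$ conditioned on $P=P_i$. Call its residue $R_i$.
\item Set $S^*=S_1\cup\dots\cup S_r$ and $T^*=(T_1\cup\dots\cup T_r)\setminus S^*$.
\item While some column outside $T^*$ covers more than $\theta/\eta$ rows of $M^{T^*}\setminus M^{S^*}$, add the first such column to $S^*$.
\end{enumerate}
The result is a partial cover of order $rg$. Its residue $R^*$ is a function of $(B_1,\dots,B_r)$, and $R^*\subseteq R_1\cup\dots\cup R_r$. Both $(B_0,P_i)$ and $(B_i,P_i)$ are distributed as $(B,P)$. In particular, $P_i\subseteq R_0\cap R_i$, and Lemma~\ref{lem:extremal} applies to each of $B_0,\dots,B_r$.

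\section{Analysis of the Merging Procedure and Proof of Theorem~\ref{thm:amp}}

Assign each row of $R_0$ to the first column of $T_0$ that covers it, and call this column its \emph{owner}. For $1\le i\le r$, let $D_i$ be the set of rows of $R_0$ whose owner lies in $T_i$, and let $Z_i=(B_j)_{1\le j\le r,\ j\ne i}$. Put $\iota=I(B_0;B_1)$.

The first lemma shows that a sampled row costs $O(\Gamma)$ nats once the sample is forgotten.

\begin{lemma}\label{lem:info}
We have $H(P_1)\le3t\ln K$, $\ \iota=O(t\Gamma)$, and $\E|P_1\cap D_1|\le\eta t$.
\end{lemma}

\begin{proof}
Let $t_0=\E|P_1|=\delta\,\E|R|\le t$. The first claim follows from Lemma~\ref{lem:ent} and~\eqref{eq:par2}. It gives the crude bound $\iota\le3t\ln K$.

Let $x=\E|T_0\cap T_1|$. Apply Lemma~\ref{lem:extremal}(b) to $B_0$, with $Z=B_1$, $Q=T_1$ and $u=b/100$. By~\eqref{eq:par2},
\begin{equation}\label{eq:x}
x\le\frac{\iota+t}{0.48\,b}\le\frac{9t\ln K}b .
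\end{equation}
Let $N_v$ be the number of rows of $P_1$ owned by $v$. A column owns at most $Kb$ rows, so
\[
\E\sum_vN_v(N_v-1)\le\delta^2KbW=\delta Kb\,t .
\]
Every integer $N\ge0$ satisfies $N\le1+\sqrt{N(N-1)}$. Summing over $v\in T_0\cap T_1$ and using Cauchy--Schwarz, \eqref{eq:x} and~\eqref{eq:par2}, we get
\begin{equation}\label{eq:shared}
\E|P_1\cap D_1|\le x+\sqrt{x\,\delta Kb\,t}\le x+3t\sqrt{\delta K\ln K}\le x+\frac t{\ln K}.
\end{equation}

We now bound the terms of~\eqref{eq:identity}. The set $P_1\setminus D_1$ lies in $(R_0\cap R_1)\setminus D_1$. Every row of the latter set has its owner in $T_0\setminus T_1$, so by Lemma~\ref{lem:extremal}(a) for $B_1$ it has at most $g\theta$ rows. Three applications of Lemma~\ref{lem:ent} give
\begin{align*}
H(P_1)&\le t_0\ln(\bar m/t)+t,\\
H(P_1\setminus D_1\mid B_0,B_1)&\le t_0\ln(g\theta/t)+t,\\
H(P_1\cap D_1\mid B_0,B_1)&\le\E|P_1\cap D_1|\cdot\ln(1/\delta)+t .
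\end{align*}
In the last line we used $\delta\,\E|D_1|\le t$. Since $\ln(1/\delta)\le1.05\ln K\le0.35b$, inequalities~\eqref{eq:x} and~\eqref{eq:shared} bound the last line by $\frac34\iota+O(t)$. Finally, the rows are sampled independently, so
\[
H(P_1\mid B_1)=H(P_1\mid B_0)\ge t_0\ln(1/\delta).
\]
Substituting in~\eqref{eq:identity} and using $t/\delta=W$, we obtain
\[
\iota\le t_0\ln\frac{\bar m\,g\theta}{W^2}+\frac34\,\iota+O(t).
\]
By~\eqref{eq:par1}, $\iota=O(t\Gamma)$. Now~\eqref{eq:x} and~\eqref{eq:shared} give $\E|P_1\cap D_1|=O(t\Gamma/\ln K)$. This is at most $\eta t$ because $\eta\ge(\ln K)^{-1/4}$.
\end{proof}

Given $B_0$, the sample $P_i$ and the components of $Z_i$ are independent. Therefore
\begin{equation}\label{eq:total}
I(B_0;P_i,Z_i)\le H(P_i)+r\iota=O(rt\Gamma)=O(\eta^2gb/\Gamma).
\end{equation}
The next lemma shows that the final residue cannot avoid the samples, although it depends on them.

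\begin{lemma}\label{lem:hit}
For every $i$, we have $\E|P_i\cap R^*|\ge\delta\,\E|R_i\cap R^*|-O(\eta t)$.
\end{lemma}

\begin{proof}
For a set $F$ of rows and a value $z$ of $Z_i$, write
\[
\pi_a(F,z)=\Prob[a\in R_0\mid P_i=F,\,Z_i=z],\qquad \pi_a(F)=\Prob[a\in R_0\mid P_i=F].
\]
Apply Lemma~\ref{lem:extremal}(c) to $B_0$, once with $Z=(P_i,Z_i)$ and once with $Z=P_i$. By~\eqref{eq:total} and $G=O(\Gamma)$,
\[
\Delta:=\sum_a\E\,\big|\pi_a(P_i,Z_i)-\pi_a(P_i)\big|=O(\eta W).
\]

Put $\delta'=\delta/(1-\delta)$. For $a\notin F$,
\[
\Prob[P_i=F\cup\{a\}\mid B_0]=\delta'\cdot\Prob[P_i=F\mid B_0]\cdot\mathbf 1[a\in R_0].
\]
This identity has two consequences. First, since $P_i$ and $Z_i$ are independent given $B_0$,
\[
\Prob[P_i=F\cup\{a\},\,Z_i=z]=\delta'\,\pi_a(F,z)\,\Prob[P_i=F,\,Z_i=z].
\]
Second, the distribution of $B$ given $P=F\cup\{a\}$ equals its distribution given $P=F$ and $a\in R$. Let $\phi(a,F,z)\in[0,1]$ be the probability that $a\in R^*$ when $B_i$ has this distribution and $Z_i=z$. Set $\phi=0$ if the conditioning event has probability zero.

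Given $P_i$, the cover $B_i$ is independent of $Z_i$. Hence
\begin{align*}
\E|P_i\cap R^*|&=\delta'\;\E\sum_{a\notin P_i}\pi_a(P_i,Z_i)\,\phi(a,P_i,Z_i),\\
\E|(R_i\setminus P_i)\cap R^*|&=\E\sum_{a\notin P_i}\pi_a(P_i)\,\phi(a,P_i,Z_i).
\end{align*}
Since $P_i\subseteq R_i$, it follows that
\[
\E|P_i\cap R^*|\ge\delta'\big(\E|R_i\cap R^*|-\E|P_i\cap R^*|-\Delta\big).
\]
This rearranges to $\E|P_i\cap R^*|\ge\delta(\E|R_i\cap R^*|-\Delta)$.
\end{proof}

On the other hand, the greedy step prevents the final residue from containing many sampled rows.

\begin{lemma}\label{lem:residue}
We have $\E|R^*|=O(\eta\,rW)$.
\end{lemma}

\begin{proof}
We count the pairs $(i,a)$ with $a\in P_i\cap R^*$, according to the owner $v$ of $a$.

\emph{Case 1: $v\in T_i$.} By Lemma~\ref{lem:info}, the expected number of these pairs is at most $\eta rt$.

\emph{Case 2: $v\in T_j$ for some $j\ne i$, $j\ge1$.} Apply Lemma~\ref{lem:extremal}(b) to $B_0$, with $Z=Z_i$, $u=b/100$, and $Q$ the union of these sets $T_j$. The expected number of rows of $R_0$ with an owner in $Q$ is at most
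\[
(r\iota+rge^{-b/100})/\beta=O(rt\Gamma/\beta)=O(\eta^2W).
\]
Given $(B_0,Z_i)$, each of them lies in $P_i$ with probability $\delta$. Summing over $i$ gives $O(\eta^2rt)$ pairs in expectation.

\emph{Case 3: $v\notin T_1\cup\dots\cup T_r$.} Then $v\notin T^*$, so $v$ covers at most $\theta/\eta$ rows of $R^*$ by Step~4. These pairs therefore involve at most $g\theta/\eta=\eta rt$ distinct rows. The number of pairs exceeds the number of distinct rows by at most $\sum_{i<j}|P_i\cap P_j|$, whose expectation is at most $r^2\delta^2W\le\eta rt$.

Altogether $\sum_i\E|P_i\cap R^*|=O(\eta rt)$. By Lemma~\ref{lem:hit} and $R^*\subseteq\bigcup_iR_i$,
\[
\delta\,\E|R^*|\le\delta\sum_i\E|R_i\cap R^*|=O(\eta rt)=O(\eta r\delta W).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
We bound the four terms in the cost of $B^*$, starting with the entropy. Let $X_i=T_i\setminus T^*$. This is the intersection of $T_i$ with the union $Q$ of the sets $S_j$, $1\le j\le r$, $j\ne i$. Apply Lemma~\ref{lem:extremal}(b) to $B_i$, with $Z=Z_i$ and $u=0.4b$. Data processing gives $I(B_i;Z_i)\le\iota$. By~\eqref{eq:sizes}, $e^{-u}\E|Q|\le K^{-1.2}\,rgK\le g$. Hence $\E|X_i|=O((\iota+g)/b)$, and~\eqref{eq:HT} gives $H(X_i)=O(\iota+g)$.

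Lemma~\ref{lem:ent} also gives $H(T_i\cap T^*\mid T^*)\le g\ln(er)$. Therefore
\[
H(T^*)\ge H(T_1,\dots,T_r\mid B_0)-\sum_{i=1}^rH(T_i\mid T^*)\ge r\big(H(T)-\iota\big)-r\cdot O(\iota+g\ln r).
\]
Both $\iota$ and $g\ln r$ are $O(\eta gb)$. Thus $H(T^*)\ge rH(T)-O(\eta\,rgb)$.

Clearly $\E|T^*|\le r\,\E|T|$. Step~4 adds at most $(\eta/\theta)\sum_i|R_i|$ columns, so
\[
\alpha\,\E|S^*|\le r\alpha\,\E|S|+\eta\beta\,rW=r\alpha\,\E|S|+\eta\,rgb .
\]
Finally, $\beta(\eta^{9/8})=\beta/\sqrt\eta$, so Lemma~\ref{lem:residue} gives $2\beta(\eta^{9/8})\,\E|R^*|=O(\sqrt\eta\,rgb)$. Adding the four bounds,
\[
\cost_{2\beta(\eta^{9/8})}(B^*)\le r\cdot\cost_\beta(B)+O(\sqrt\eta\,rgb),
\]
and~\eqref{eq:cost} completes the proof.
\end{proof}

\section{Obtaining the Lower Bounds for Group Testing}

Once the residue is small, a version of the classical pigeonhole argument removes it entirely.

\begin{lemma}[Finishing a Cover]\label{lem:finish}
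In the setting of Section~\ref{sec:construction}, let $20\ell\le g\le21\ell$ and $\beta\ge10^4(\ln K)/K$. Suppose that a random partial cover $(T,S)$ of order $g$ has $\cost_\beta\le-0.45gb$. Then $M$ has at least $\ell+1$ columns that are covered by a set of at most $k/2$ other columns.
\end{lemma}

\begin{proof}
By~\eqref{eq:HT}, $H(T)\le b\,\E|T|+g$. Combined with the bound on the cost, this gives
\[
H(T)\ge0.9gb-g,\qquad \alpha\,\E|S|+\beta\,\E|R|\le0.1gb .
\]
Let $\tau=\lfloor b/(3\ln K)\rfloor$, so that $\tau\ge1$ and $\tau\ge b/(6\ln K)$. While some column outside $T$ covers at least $\tau$ rows of the residue, add it to $S$. From now on $S$ and $R$ denote the resulting sets. Then
\[
\E|S|\le\frac{0.1gb}\alpha+\frac{0.1gb}{\beta\tau}\le\frac{1.6\,gK}{10^4}\le\frac k{200}.
\]

For each $v\in T$, mark the first $\tau$ rows of $M^v\cap R$, or all of them if there are fewer. Let $F$ be the set of marked rows. Since $|F|\le g\tau$, Lemma~\ref{lem:ent} gives
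\[
H(F)\le g\tau\ln\frac{e\bar m}{g\tau}\le g\tau\ln(eK^2\ln K)\le0.68gb .
\]
Let $(T',S')$ be a conditionally independent copy of $(T,S)$ given $F$, with residue $R'$. Then $F\subseteq R'\subseteq M^{T'}$.

Consider $v\in T\setminus T'$. Since $v\notin T'$, it covers fewer than $\tau$ rows of $R'$, and hence fewer than $\tau$ rows of $F$. So all of $M^v\cap R$ was marked, and it lies in $M^{T'}$. We conclude that $T\setminus T'$ is covered by the disjoint set $S\cup T'$.

It remains to check the sizes. By~\eqref{eq:HT},
\[
0.22gb-g\le H(T\mid F)\le H(T\mid T')\le g\ln2+b\,\E|T\setminus T'|+g .
\]
Thus $\E|T\setminus T'|\ge g/5$. As $|T|\le g$, with probability at least $1/10$ we have $|T\setminus T'|\ge g/10\ge\ell+1$. Also $\E|S\cup T'|\le k/200+21\ell\le k/100$, so $|S\cup T'|>k/2$ with probability at most $1/50$. Some outcome therefore has both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
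Let $b=\ln(n/\ell)$. The hypothesis on $n$ says that $b\ge3\ln K$. We prove $m=\Omega(K^2\ell b/\Gamma^2)$, which suffices because $b\ge\ln(n/k)$.

A union of $k$ columns covers at most $k+\ell$ columns. Hence
\[
2^m\ge\binom nk\Big/\binom{k+\ell}k\ge\Big(\frac n{k+\ell}\Big)^k\ge e^{kb/3},
\]
where we used $K+1\le K^2$. This proves the claim for bounded $K$, so assume that $K$ is large.

Put $\eta_j=\eta_0^{(9/8)^j}$, where the absolute constant $\eta_0\le1/e$ is so small that $C\sum_{j\ge0}\sqrt{\eta_j}\le0.03$. Suppose for contradiction that
\[
m\le c_0K^2\ell b/\Gamma^2,\qquad c_0=\eta_0^4/400000 .
\]
While some column has more than $2m/k$ ones, set it aside and delete the rows that it covers. Here $m$ remains the original number of rows, so at most $k/2$ columns are set aside. At least $n/2$ columns remain, each with at most $w:=2c_0Kb/\Gamma^2$ ones. The remaining matrix satisfies the assumptions of Section~\ref{sec:construction}.

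Let $d$ be the least index with $\eta_d<(\ln K)^{-1/4}$. Then $d\le10\ln\ln\ln K$, so $r^d\le e^{50\Gamma}\le\ell$. Put $g_0=\lceil20\ell/r^d\rceil$ and $g_j=r^jg_0$. We have $g_0\ge\ell e^{-50\Gamma}$ and $20\ell\le g_d\le21\ell$.

Start with $S=\emptyset$ and a uniformly random set $T$ of $g_0$ columns. Then $H(T)\ge g_0\ln(n/(2g_0))\ge g_0(b-4)$, and $2\beta(\eta_0)w=b/100$. So this partial cover has $\cost_{2\beta(\eta_0)}\le-0.48g_0b$.

Apply Theorem~\ref{thm:amp} with $(\eta,g)=(\eta_j,g_j)$ for $j=0,\dots,d-1$. We obtain a random partial cover of order $g_d$ with $\cost_{2\beta(\eta_d)}\le-0.45g_db$. Since $2\beta(\eta_d)\ge2000\,\Gamma^2(\ln K)/K$, Lemma~\ref{lem:finish} applies. Add the columns that were set aside to the resulting cover. In the original matrix, $\ell+1$ columns are now covered by at most $k$ others, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
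Let $\ell=\lfloor2\epsilon k\rfloor$ and $k'=k-\ell-1$. The design is $(k',\ell)$-list-disjunct. Otherwise two defective sets $S$ and $S\cup T$ would give the same outcomes while differing in $\ell+1>2\epsilon k$ items. Moreover, $\epsilon k\le\ell\le2\epsilon k$, $k'\ge0.7k$ and $2\le k'/\ell\le1/\epsilon$. Thus Theorem~\ref{thm:main} applies to $(k',\ell)$ and gives the bound.
\end{proof}

\section{$\ell_1/\ell_1$ Compressed Sensing and One-Probe Membership}

Both problems give a subspace that approximates the indicator vectors of all $k$-sets in every coordinate.

\begin{lemma}\label{lem:rank}
Let $0<\epsilon\le1/4$ and $N=\lfloor n/k\rfloor\ge\epsilon^{-2}$. Let $E\subseteq\R^n$ be a subspace of dimension $m$. Suppose that for every $k$-set $T$ there is $w_T\in E$ with $w_T(i)\ge1$ for $i\in T$ and $|w_T(i)|\le\epsilon$ for $i\notin T$. Then
\[
m\ge\frac{k\ln N}{40\,\epsilon^2\ln(1/\epsilon)} .
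\]
\end{lemma}

\begin{proof}
Choose $k$ disjoint blocks of $N$ coordinates. Let $T$ and $U$ range over the $N^k$ sets that have one element in each block. Put $s=\lfloor\ln N/\ln(\epsilon^{-2})\rfloor\ge1$, and define
\[
A_{T,U}=\frac{\prod_{i\in U}w_T(i)^s}{\prod_{i\in T}w_T(i)^s}.
\]
For fixed $U$, the numerator is a homogeneous polynomial of degree $ks$ in $w_T\in E$. The denominator only rescales row $T$. Hence
\[
\operatorname{rank}A\le\binom{m+ks-1}{ks}\le\big(e(1+m/(ks))\big)^{ks}.
\]
On the other hand, $A_{T,T}=1$ and $|A_{T,U}|\le\epsilon^{s|U\setminus T|}$. The sum of squares in each row is thus at most $(1+N\epsilon^{2s})^k\le(2N\epsilon^{2s})^k$. Every real square matrix satisfies $(\operatorname{tr}A)^2\le\operatorname{rank}A\cdot\|A\|_F^2$, so
\[
\operatorname{rank}A\ge(2\epsilon^{2s})^{-k}.
\]
Comparing the two bounds gives $1+m/(ks)\ge1/(2e\epsilon^2)$, and so $m\ge ks/(10\epsilon^2)$. Finally, $s\ge\ln N/(4\ln(1/\epsilon))$.
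\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
Let $z\in\ker\Phi$. Its positive and negative parts $z^+$ and $z^-$ have the same measurements, so the decoder returns the same $\hat x$ for both. For every $k$-set $T$,
\[
\|z\|_1\le\|z^+-\hat x\|_1+\|z^--\hat x\|_1\le(1+\epsilon)\|z_{T^c}\|_1 .
\]
Thus $|\sum_{i\in T}z_i|\le\epsilon\|z_{T^c}\|_1$ on $\ker\Phi$. By the Hahn--Banach theorem there is a vector $v$ supported on $T^c$, with $\|v\|_\infty\le\epsilon$, such that $\langle v,z\rangle=\sum_{i\in T}z_i$ on $\ker\Phi$. Then $w_T=\mathbf 1_T-v$ lies in the row space of $\Phi$, and Lemma~\ref{lem:rank} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:probe}]
A query reads one bit, so its acceptance probability is an affine function of the stored string. The vectors of acceptance probabilities, one for each stored set, therefore lie in a subspace of $\R^n$ of dimension at most $m+1$. Divide them by $1-\epsilon$ and apply Lemma~\ref{lem:rank} with $\epsilon/(1-\epsilon)$ in place of $\epsilon$.
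\end{proof}

\section{Conclusion and Future Work}

In the range of Theorem~\ref{thm:main}, no list-disjunct matrix can save a logarithmic factor over the random construction, as Reed--Solomon designs do for exact recovery. We expect that the remaining factor $\Gamma(K)^2$ can be removed. It arises mainly because the first rounds work with groups much smaller than $\ell$, so that later rounds have separate groups to merge. It would also be interesting to lower the threshold on $\ell$ to $O(\log K)$, and to remove the factor $\log(1/\epsilon)$ from Theorems~\ref{thm:l1} and~\ref{thm:probe}.

The gap for disjunct matrices needs a further idea. Our argument works already for $n=k^3$, where $O(k^2)$ rows suffice for exact recovery. A proof of an $\Omega(k^2\log n)$ lower bound must use the assumption that $n$ is superpolynomial in $k$.

\end{document}
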